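\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Spectral Gap Absorption via $SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gorfine's theorem that, for simply connected semisimple groups without compact factors over local fields, a spectral gap survives tensoring with any unitary representation. We show that almost invariant vectors of $\pi\otimes\rho$ are almost invariant under $\pi$ acting on the first factor alone. This statement reduces at once to $SL_2$, where it comes from a matrix identity in the non-archimedean case and from an integration by parts in the real case. The proof uses no information about irreducible representations, and works in every characteristic. As an application, we recover the uniform $L^p$-integrability of representations with a spectral gap over non-archimedean fields.
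\end{abstract}
\maketitle

\section{Introduction}

A unitary representation $\pi$ of a locally compact group has a \textit{spectral gap} if $1\nprec\pi$. In general a tensor product can destroy this property: a non-trivial finite dimensional irreducible representation $\pi$ has a spectral gap, while $\pi\otimes\bar\pi$ has a fixed vector. Gorfine \cite{Gorfine} showed that nothing of this kind happens for simply connected semisimple groups without compact factors.

To be precise, let $G=G_1\times\dots\times G_d$ with $G_i=\mathbf G_i(k_i)$, where $k_i$ is a local field and $\mathbf G_i$ is a connected, simply connected, almost $k_i$-simple and $k_i$-isotropic algebraic group. Our purpose is to give an elementary proof of the following theorem. For fields of characteristic zero it is the main result of \cite{Gorfine}. We need no assumption on the characteristic.

\begin{theorem}[Theorem \ref{main}]\label{mainIntro}
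If $\pi$ is a unitary representation of $G$ with $1\nprec\pi$, then $1\nprec\pi\otimes\rho$ for every unitary representation $\rho$ of $G$.
\end{theorem}

The earlier approach goes through matrix coefficients. One shows, for a simple group, that a spectral gap forces $L^p$-integrability for some finite $p$. This was done by Cowling \cite{Cowling} over archimedean fields, by Oh \cite{Oh} in higher rank, and by Bader and Sauer \cite{BS} for quasi-split $p$-adic groups. Gorfine settled the remaining $p$-adic groups of rank one. His argument uses the Langlands classification, Harish-Chandra's $\mu$-function, and a finiteness theorem of Abe and Herzig \cite{AH} for ends of complementary series. The last of these rests on Tits' tables, the Jacquet--Langlands correspondence and a global argument. Absorption is then deduced using the Kunze--Stein property and \cite{dLS}, and extended to products by an argument of Bekka \cite{BekkaMeans}.

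We avoid all of these results by keeping track of the almost invariant vectors themselves.

\begin{theorem}[Theorem \ref{main}]\label{strongIntro}
Let $\xi_n\in H_\pi\otimes H_\rho$ be unit vectors that are almost invariant under $g\mapsto\pi(g)\otimes\rho(g)$. Then they are almost invariant under $g\mapsto\pi(g)\otimes I$.
\end{theorem}

The stronger statement is easier to prove. The elements $g$ for which its conclusion holds form a normal subgroup, so it is enough to treat one copy of $SL_2$ in each factor. For $SL_2$, we observe that the vectors $\xi_n$ cannot put mass on a subspace of $H_\pi$ that has infinitely many orthogonal translates. Over a non-archimedean field, three such subspaces account for everything orthogonal to the vectors fixed by the first congruence subgroup, and the theorem follows. Over $\mathbb R$ the same scheme works with three derivatives in place of the three subspaces.

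Several ingredients have close relatives. Restriction to copies of $SL_2$ is familiar from proofs of the Howe--Moore theorem \cite{HM}. The use of disjoint translates is modelled on the proofs of relative property (T) by Burger \cite{Burger} and Shalom \cite{Shalom}. Sorting vectors by characters of congruence quotients is the starting point of the theory of minimal $K$-types \cite{MP}. A limit of the vector states of the $\xi_n$ is an invariant mean in the sense of Bekka \cite{BekkaAmen}, and it defines a trace on the abstract group $G$. Such traces were classified by Peterson and Thom \cite{PT} for $SL_2$, and by Bekka \cite{BekkaChar} for simple groups in general; Bekka's proof also combines orthogonal translates of projections with Tits' simplicity theorem. We do not use this classification. It allows traces supported on the center, and these are exactly what has to be excluded here.

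As an application, we reverse the logic of \cite{Gorfine} and deduce integrability from absorption.

\begin{theorem}[Theorem \ref{filtration}]\label{filtrationIntro}
Suppose that $G$ has a single factor, defined over a non-archimedean field. If $1\nprec\pi$, then there is $p<\infty$ such that all matrix coefficients of smooth vectors of $\pi$ lie in $L^p(G)$.
\end{theorem}

This gives the non-archimedean case of Gorfine's filtration theorem for the unitary dual, which includes all the cases that were new in \cite{Gorfine}. The archimedean case of that theorem is quoted there from \cite{Cowling}, and we neither use it nor reprove it.

\subsection{Structure of the Paper}
Section \ref{sec2} lists the classical facts that we use. Section \ref{sec3} reduces theorems \ref{mainIntro} and \ref{strongIntro} to $SL_2$, and section \ref{sec4} treats that group, which completes their proof. Section \ref{sec5} contains the application.

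\section{Preliminaries}\label{sec2}

All representations are unitary and strongly continuous. If $\pi$ acts on $H=H_\pi$ and $L$ is a subgroup, then $H^L$ is the space of $L$-fixed vectors.

\subsection{Almost Invariant Vectors}
Let $\sigma$ be a representation of a $\sigma$-compact, locally compact group. Recall that $1\prec\sigma$ means that $|\int f|\le\|\sigma(f)\|$ for every integrable function $f$ on the group.

\begin{definition}[Almost Invariant Sequence]
A sequence of unit vectors $\xi_n$ is \textbf{almost invariant} for $\sigma$ if $\|\sigma(g)\xi_n-\xi_n\|\to0$ for every $g$.
\end{definition}

If $1\prec\sigma$, then such a sequence exists, even with uniform convergence on compact sets \cite[Appendix~F]{BHV}. Conversely, an almost invariant sequence satisfies $\langle\sigma(f)\xi_n,\xi_n\rangle\to\int f$ by dominated convergence, so its existence gives $1\prec\sigma$.

\subsection{Isotropic Simple Groups}
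We need two facts from structure theory.

\begin{theorem}\label{structure}
Let $\mathbf G$ be a connected, simply connected, almost $k$-simple and $k$-isotropic group over a local field $k$.
\begin{enumerate}
\item There is a $k$-homomorphism $SL_2\to\mathbf G$ with finite kernel.
\item Every proper normal subgroup of the abstract group $\mathbf G(k)$ lies in the center, which is finite.
\end{enumerate}
\end{theorem}

The first follows from \cite[Th\'eor\`eme~7.2]{BT}, or in characteristic zero from the Jacobson--Morozov theorem. The second is Tits' simplicity theorem together with the equality $\mathbf G(k)=\mathbf G(k)^+$, see \cite[Theorems~I.1.5.6 and I.2.3.1]{Margulis}.

\subsection{Smooth Vectors of Real Lie Groups}\label{smooth}
Let $\pi$ be a representation of a real Lie group on $H$, and let $X_1,\dots,X_m$ be a basis of the Lie algebra. The Lie algebra acts on the space $H^\infty$ of smooth vectors by skew-symmetric operators. Put
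\[
D=I-\sum_iX_i^2,\qquad \|v\|_1^2=\langle Dv,v\rangle=\|v\|^2+\sum_i\|X_iv\|^2,
\]
and let $H^1$ be the Hilbert space obtained by completing $H^\infty$ in the norm $\|\cdot\|_1$. Every element $X$ of the Lie algebra defines a bounded operator $H^1\to H$. Since $X\pi(g)=\pi(g)(\operatorname{Ad}(g^{-1})X)$, the operator $\pi(g)$ is bounded on $H^1$, locally uniformly in $g$. The next lemma is classical \cite{Nelson,NS}.

\begin{lemma}\label{elliptic}
The subspace $DH^\infty$ is dense in $H$. There is a constant $C$ such that $\|v\|_1\le\|Dv\|$ and $\|X_jv\|_1\le C\|Dv\|$ for all $v\in H^\infty$ and all $j$.
\end{lemma}

\begin{proof}
The operator $D\ge I$ is essentially self-adjoint by the Nelson--Stinespring theorem \cite{NS}, so its range is dense. The first inequality follows from $\|v\|_1^2\le\|Dv\|\|v\|$. For the second, put $s^2=\sum_j\|X_jv\|_1^2$. Each $[D,X_j]$ is a linear combination of products $X_aX_b$, and $\|X_aX_bv\|\le s$. Hence, for a constant $c$,
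\[
s^2=\langle Dv,(D-I)v\rangle+\sum_j\langle[D,X_j]v,X_jv\rangle\le\|Dv\|^2+cs\|Dv\|,
\]
and so $s\le(1+c)\|Dv\|$.
\end{proof}

\section{Absorption of Almost Invariant Vectors}\label{sec3}

Let $G=G_1\times\dots\times G_d$ be as in the introduction. We write $\pi\otimes I$ for the representation $g\mapsto\pi(g)\otimes I$ on $H_\pi\otimes H_\rho$.

\begin{theorem}\label{main}
Let $\pi$ and $\rho$ be representations of $G$. Every almost invariant sequence for $\pi\otimes\rho$ is almost invariant for $\pi\otimes I$. In particular, $1\nprec\pi$ implies $1\nprec\pi\otimes\rho$.
\end{theorem}

We deduce it from a special case, proved in the next section.

\begin{theorem}\label{sl2}
Theorem \ref{main} holds for $G=SL_2(k)$, where $k$ is $\mathbb R$ or a non-archimedean local field.
\end{theorem}

Fix an almost invariant sequence $(\xi_n)$ for $\pi\otimes\rho$. We will use it only through the following observation. If $B$ is a bounded operator from $H_\pi$ to some Hilbert space and $g\in G$, then, since $\rho(g)$ is unitary,
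\begin{equation}\label{inv}
\|(B\pi(g)\otimes I)\xi_n\|=\|(B\otimes I)(\pi(g)\otimes\rho(g))\xi_n\|=\|(B\otimes I)\xi_n\|+o(1).
\end{equation}

\begin{lemma}\label{normal}
The set $N=\{g\in G:\|(\pi(g)\otimes I)\xi_n-\xi_n\|\to0\}$ is a normal subgroup of $G$.
\end{lemma}

\begin{proof}
It is a subgroup by the triangle inequality. If $h\in N$, then \eqref{inv} with $B=\pi(g)^{-1}(\pi(h)-I)$ shows that $g^{-1}hg\in N$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Fix $i$. Put $k=k_i$, unless $k_i=\mathbb C$, in which case put $k=\mathbb R$. Theorem \ref{structure}(1) gives a continuous homomorphism $\varphi:SL_2(k)\to G_i$ with infinite image. By theorem \ref{sl2}, applied to $\pi\circ\varphi$, $\rho\circ\varphi$ and the same sequence $(\xi_n)$, this image lies in $N$. Thus $N\cap G_i$ is an infinite normal subgroup of $G_i$, and it equals $G_i$ by theorem \ref{structure}(2). Hence $N=G$, which is the first assertion.

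It follows that $1\prec\pi\otimes\rho$ implies $1\prec\pi\otimes I$. This is the same as $1\prec\pi$, because $\|\pi(f)\otimes I\|=\|\pi(f)\|$.
\end{proof}

\begin{remark}
Simple connectedness entered only through theorem \ref{structure}(2). Without it, Tits' theorem still gives $N\supset\prod_i\mathbf G_i(k_i)^+$.
\end{remark}

\section{Proof of Theorem \ref{sl2}}\label{sec4}

In this section $G=SL_2(k)$ and $H=H_\pi$, and $(\xi_n)$ and $N$ are as above. Put
\[
u(t)=\mat1t01,\qquad U_t=\pi(u(t)).
\]
The proper normal subgroups of $G$ are central. So, by lemma \ref{normal}, it is enough to find one $t\ne0$ with $u(t)\in N$.

Over any field, the space $\mathfrak{sl}_2$ of traceless matrices has the basis
\[
X_1=E=\mat0100,\qquad X_2=\mat00{-1}0,\qquad X_3=\mat{-1}1{-1}1 .
\]
These matrices are conjugate: $X_i=g_iEg_i^{-1}$, where
\[
g_1=\mat1001,\qquad g_2=\mat0{-1}10,\qquad g_3=\mat1011 .
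\]

\subsection{Negligible Operators}

\begin{definition}[Negligible Operator]
A bounded operator $T$ from a Hilbert space $W$ to $H$ is \textbf{negligible} if $\|(T^*\otimes I)\xi_n\|\to0$.
\end{definition}

Linear combinations of negligible operators are negligible. If $T$ is negligible, then so is $TB$ for every bounded $B$, and so is $\pi(g)T$ for every $g\in G$, by \eqref{inv}. Our goal is to show that $U_t-I$ is negligible for some $t\ne0$, since this says that $u(-t)\in N$.

\begin{lemma}\label{wandering}
Let $T:W\to H$ be bounded. If $\|T^*U_tT\|\to0$ as $|t|\to\infty$, then $T$ is negligible.
\end{lemma}

\begin{proof}
Given $m$, choose $t_1,\dots,t_m\in k$ so far apart that $\|T^*U_{t_j-t_i}T\|\le1/m$ for $i\ne j$. Define $S:W^m\to H$ by $S(w_1,\dots,w_m)=\sum_jU_{t_j}Tw_j$. The entries of $S^*S$ are $T^*U_{t_j-t_i}T$, so $\|S\|^2\le\|T\|^2+1$. By \eqref{inv},
\[
\|T\|^2+1\ge\|(S^*\otimes I)\xi_n\|^2=\sum_j\|(T^*U_{-t_j}\otimes I)\xi_n\|^2=m\|(T^*\otimes I)\xi_n\|^2+o(1).
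\]
Let $n\to\infty$, and then $m\to\infty$.
\end{proof}

\subsection{The Non-Archimedean Case}
Let $\mathfrak o$ be the ring of integers of $k$, with maximal ideal $\mathfrak p=\varpi\mathfrak o$. For $r\ge1$, let $K_r$ be the kernel of $SL_2(\mathfrak o)\to SL_2(\mathfrak o/\mathfrak p^r)$, and put
\[
V_r=H^{K_{r+1}}\cap\big(H^{u(\mathfrak p^r)}\big)^\perp .
\]
Let $V$ be the closed span of all the $V_r$, and $P$ the orthogonal projection onto $V$.

\begin{lemma}\label{padic}
If $|t|>1$, then $PU_tP=0$.
\end{lemma}

\begin{proof}
Let $v\in V_r$ and $w\in V_s$. We must show that $\langle U_tv,w\rangle=0$. Exchanging $v$ with $w$ and $t$ with $-t$ if necessary, we may assume that $s\le r$. Then both vectors are fixed by $K_{r+1}$. For $x\in\mathfrak p^r$, the element $a=1+x/t$ lies in $1+\mathfrak p^{r+1}$, and
\[
u(t+x)=\mat a00{a^{-1}}\mat10{(a-1)/t}1\,u(t)\mat10{(a^{-1}-1)/t}1 .
\]
So $u(t+x)\in K_{r+1}u(t)K_{r+1}$, and therefore $\langle U_tv,w\rangle=\langle U_tU_xv,w\rangle$. Now average over $x\in\mathfrak p^r$. The average of $U_xv$ is the projection of $v$ to $H^{u(\mathfrak p^r)}$, which is zero.
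\end{proof}

\begin{proof}[Proof of theorem \ref{sl2} for non-archimedean $k$]
By lemmas \ref{wandering} and \ref{padic}, $P$ is negligible. The subgroups $K_r$ are normal in $SL_2(\mathfrak o)$ and form a basis of neighborhoods of the identity, so
\[
(H^{K_1})^\perp=\bigoplus_{r\ge1}\big(H^{K_{r+1}}\ominus H^{K_r}\big).
\]
The map $1+\varpi^rX\mapsto X\bmod\mathfrak p$ identifies $K_r/K_{r+1}$ with the finite abelian group $\mathfrak{sl}_2(\mathfrak o/\mathfrak p)$. Hence the $r$-th summand is the orthogonal sum of eigenspaces $H_{r,\chi}$, where $\chi$ runs over the non-trivial characters of $K_r/K_{r+1}$.

The subgroup $g_iu(\mathfrak p^r)g_i^{-1}$ maps onto the line spanned by $X_i$. As the $X_i$ form a basis, each $\chi$ is non-trivial on this subgroup for some $i$. For this $i$ we have $\pi(g_i)^{-1}H_{r,\chi}\subset V_r$. Choose one such $i$ for each pair $(r,\chi)$, and group the eigenspaces accordingly. This writes the projection $Q$ onto $(H^{K_1})^\perp$ as $Q_1+Q_2+Q_3$, where $Q_i$ is a projection with range in $\pi(g_i)V$. Then
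\[
Q=\sum_{i=1}^3\pi(g_i)P\pi(g_i)^{-1}Q_i
\]
is negligible. Since $u(\varpi)\in K_1$, so is $U_\varpi-I=(U_\varpi-I)Q$.
\end{proof}

\subsection{The Real Case}
We use the notation of section \ref{smooth}, with the basis $X_1,X_2,X_3$. The role of $P$ is now played by the bounded operator $E:H^1\to H$.

\begin{lemma}\label{real}
There is a constant $C$ such that, for all $v,w\in H^\infty$ and $t\ne0$,
\[
|\langle U_tEv,Ew\rangle|\le C|t|^{-1}\|v\|_1\|w\|_1 .
\]
\end{lemma}

\begin{proof}
Let $Y=\operatorname{diag}(\frac12,-\frac12)$. Then $[Y,E]=E$ and $\operatorname{Ad}(u(t))Y=Y-tE$. On $H^\infty$ these relations read $YE=E(Y+I)$ and $tU_tE=YU_t-U_tY$. As $Y$ and $E$ are skew-symmetric,
\begin{align*}
t\langle U_tEv,Ew\rangle&=-\langle U_tv,YEw\rangle-\langle U_tYv,Ew\rangle\\
&=\langle U_tEv,(Y+I)w\rangle-\langle U_tYv,Ew\rangle .
\end{align*}
The last line is bounded in absolute value by $C\|v\|_1\|w\|_1$.
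\end{proof}

\begin{proof}[Proof of theorem \ref{sl2} for $k=\mathbb R$]
By lemmas \ref{wandering} and \ref{real}, the operator $E:H^1\to H$ is negligible. Hence so are the operators $X_i=\pi(g_i)E\pi(g_i)^{-1}:H^1\to H$. By lemma \ref{elliptic}, the formulas
\[
B_0(Dv)=\int_0^1U_tv\,dt,\qquad B_i(Dv)=X_iv\qquad(v\in H^\infty,\ i=1,2,3)
\]
define bounded operators $H\to H^1$. We have $EB_0(Dv)=(U_1-I)v$ and $Dv=v-\sum_iX_iB_i(Dv)$. Therefore
\[
U_1-I=EB_0-(U_1-I)\sum_{i=1}^3X_iB_i
\]
on $DH^\infty$, and so on all of $H$. The right-hand side is negligible.
\end{proof}

This completes the proof of theorem \ref{main}.

\section{Integrability of Matrix Coefficients}\label{sec5}

Now let $G=\mathbf G(k)$ be a single factor, with $k$ non-archimedean. A vector is \textit{smooth} if its stabilizer is open. Following \cite{Gorfine}, let $\hat G_p$ be the set of irreducible representations that have a dense subspace of vectors whose matrix coefficients lie in $L^{p+\epsilon}(G)$ for all $\epsilon>0$.

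\begin{theorem}\label{filtration}
If $1\nprec\pi$, then there is $p\in[2,\infty)$ such that $g\mapsto\langle\pi(g)v,w\rangle$ lies in $L^p(G)$ for all smooth $v,w\in H_\pi$. In particular, every closed subset of $\hat G$ that does not contain $1$ lies in $\hat G_p$ for some $p\in[2,\infty)$.
\end{theorem}

Fix a maximal split torus and a positive chamber. Let $A^+$ be the set of elements $\lambda(\varpi)$, where $\lambda$ is a dominant cocharacter of the torus. It is a commutative monoid with finitely many generators $a_1,\dots,a_l\ne1$. We use three standard facts.
\begin{enumerate}
\item[(a)] $G=\Omega A^+\Omega$ for some compact set $\Omega$. This follows from the Cartan decomposition \cite[\S4.4]{BrT}.
\item[(b)] There is a compact open subgroup $J$ with $JaJbJ=JabJ$ for all $a,b\in A^+$. This follows from the Iwahori factorization \cite[\S\S1.4 and 4.1]{Casselman}.
\item[(c)] If $1\ne a\in A^+$, then $G$ is generated by the elements $x$ such that $a^mxa^{-m}\to1$ as $m\to+\infty$ or as $m\to-\infty$. Indeed, these elements make up the unipotent radicals of two opposite proper parabolic subgroups, which generate $G^+=G$ \cite[Proposition~6.2]{BT2}.
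\end{enumerate}

The use of (b) to study asymptotics is classical \cite{Casselman}; see also \cite{Liang} for groups acting on trees. Absorption lets us pass to $\pi\otimes\bar\pi$, where the single subgroup $J$ serves for all smooth vectors of $\pi$, and this makes $p$ uniform. Caprace and Thom \cite{CT} use the same passage to prove that matrix coefficients vanish at infinity.

\begin{proof}[Proof of theorem \ref{filtration}]
Realize $\Pi=\pi\otimes\bar\pi$ as the conjugation action on Hilbert--Schmidt operators. By theorem \ref{main}, $1\nprec\Pi$. Let $P_J$ be the projection onto the $J$-fixed vectors of $\Pi$, and put $T_a=P_J\Pi(a)P_J$. By (b), $T_aT_b=T_{ab}$ for $a,b\in A^+$.

Let $1\ne a\in A^+$, and let $L_m$ be the group generated by $a^{-m}Ja^m$ and $a^mJa^{-m}$. It contains $J$, because $a^mJa^m\subset Ja^{2m}J$. Each element $x$ as in (c) lies in $L_m$ for all large $m$. Being compactly generated, $G$ is generated by $J$ and finitely many such elements. So $L_m=G$ for some $m\ge1$.

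If $\|T_{a^{2m}}\|=1$, then there are $J$-fixed unit vectors $\eta_n,\zeta_n$ with
\[
\|\Pi(a^m)\eta_n-\Pi(a^{-m})\zeta_n\|\to0 .
\]
The sequence $\Pi(a^m)\eta_n$ is then almost invariant under $L_m=G$, which is impossible. Hence $\|T_a^{2m}\|<1$. Applying this to $a_1,\dots,a_l$, we find $C$ and $\theta<1$ such that
\[
\|T_a\|\le C\theta^{n_1+\dots+n_l}\qquad\text{for }a=a_1^{n_1}\cdots a_l^{n_l}.
\]

Let $v,w$ be smooth unit vectors. The set $\pi(J\Omega)v\cup\pi(J\Omega^{-1})w$ is finite, and the projection $F$ onto its span is a $J$-fixed vector of $\Pi$. For $g\in\Omega a\Omega$,
\[
|\langle\pi(g)v,w\rangle|^2\le\|F\pi(a)F\|_{HS}^2=\langle T_aF,F\rangle\le\|T_a\|\operatorname{rank}F .
\]
The set $\Omega$ is covered by finitely many left cosets, and by finitely many right cosets, of $J$. So the Haar measure of $\Omega a\Omega$ is at most a constant times $|JaJ/J|$. This number is at most $R^{n_1+\dots+n_l}$, where $R=\max_i|Ja_iJ/J|$. Summing over $n_1,\dots,n_l$ and using (a), we see that the matrix coefficient lies in $L^p(G)$ as soon as $R\theta^{p/2}<1$. This condition does not depend on $v$ and $w$.

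For the last assertion, take $\pi$ to be the direct sum of the representations in the closed set.
\end{proof}

\end{document}
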